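\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Necessary and sufficient conditions for duality]{Abstract Ces\`aro spaces. Necessary and sufficient conditions for duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'snik and Maligranda proved that the K\"othe dual of the Ces\`aro space $CX$ on $[0,\infty)$ is $\widetilde{X'}$ if the Ces\`aro operator $C$ and a dilation $\sigma_\tau$, $\tau<1$, are bounded on $X$. We weaken the second assumption and prove the converse: for a space $X$ with the Fatou property and a mild local regularity, $(CX)'=\widetilde{X'}$ if and only if $C$ is bounded on $X$ and $\sigma_{1/2}$ is bounded on $CX$. With no regularity at all, this condition is equivalent to the validity of the formula for all convexifications of $X$, and it is the weakest condition on $CX$ which guarantees the formula. Examples show that the regularity cannot be omitted from the converse. Corresponding results are proved on $[0,1]$ and for sequences. The necessity rests on Kakutani's fixed point theorem.
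\end{abstract}

\maketitle

\section{Introduction}

The K\"othe duals of the Ces\`aro spaces $ces_p$ and $Ces_p$ were the subject of a problem of the Dutch Mathematical Society from 1968. Jagers \cite{Ja74} gave an isometric answer for weighted sequence spaces, and Kami\'nska and Kubiak \cite{KK12} later did the same for weighted function spaces. A simpler, isomorphic description by nonincreasing majorants is due to Bennett \cite{Be96} for sequences and to Astashkin and Maligranda \cite{AM09} for functions. For symmetric spaces on the half-line it was obtained by Kerman, Milman and Sinnamon \cite{KMS07}, on the basis of \cite{Si01} and \cite{Si03}. Finally, Le\'snik and Maligranda \cite[Theorem 3]{LM15a} proved that
\begin{equation}\label{dual}
(CX)'=\widetilde{X'}\quad\text{with equivalent norms}
\end{equation}
for every Banach ideal space $X$ on $[0,\infty)$ on which the Ces\`aro operator $C$ and some dilation $\sigma_\tau$, $0<\tau<1$, are bounded. They also found versions on $[0,1]$ and for sequences. The theorem has been used in this form ever since (see \cite{ALM19}, \cite{CR16}, \cite{KKM21}, \cite{KT24}), and we know of no converse in this generality.

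The purpose of this paper is to find out what \eqref{dual} really requires. For spaces with the Fatou property the boundedness of $C$ is easily seen to be necessary, so the question concerns the dilation. This assumption cannot be dropped, but it is too strong. For instance, \eqref{dual} holds whenever the maximal operator is bounded on $X$, although all nontrivial dilations may then be unbounded. Our main result, Theorem \ref{main}, gives for \emph{regular} spaces with the Fatou property
\begin{equation}\label{iff}
(CX)'=\widetilde{X'}\iff C\text{ is bounded on }X\text{ and }\sigma_{1/2}\text{ is bounded on }CX .
\end{equation}
The implication from right to left holds for every $X$, by a small modification of the argument in \cite{LM15a}. The main work is the opposite implication. It cannot be obtained by testing on the indicators of intervals $[0,t]$, and we prove it by a fixed point argument. Regularity means that the part of $C$ near the diagonal is small, and that $X$ is nowhere locally like $L^1$ and $L^\infty$ at the same time. One would like to have \eqref{iff} without it, but we show that this is false.

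Section 2 contains the definitions, a formula for the norm of $(CX)'$, and classes of regular spaces. In Section 3 we prove \eqref{iff}. We also show in Theorem \ref{equiv}, with no regularity assumed, that the right side of \eqref{iff} holds exactly when \eqref{dual} holds for all convexifications of $X$, and exactly when $C$ is bounded on $X$ and $CCX=CX$.

Sections 4 and 5 deal with $[0,1]$ and with sequences. In particular, for a symmetric space on $[0,1]$ with the Fatou property, the duality formula of \cite{LM15a} holds if and only if both $C$ and $C^*$ are bounded.

Section 6 is about sharpness. Theorem \ref{optimal} shows that no weaker condition on the space $CX$ implies \eqref{dual}, and that for irregular $X$ the space $CX$ does not determine whether \eqref{dual} holds. Theorem \ref{Lp} settles all weighted $L^p$-spaces, $1<p<\infty$, regular or not, and supplies some of the counterexamples.

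\section{Definitions and basic facts}

We keep the notation of \cite{LM15a}. A \emph{Banach ideal space} $X$ on $I=[0,\infty)$ or $I=[0,1]$ is a Banach space of measurable functions such that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. We assume that $X$ contains a strictly positive function. Its K\"othe dual $X'$ has the norm $\|g\|_{X'}=\sup\{\int_I|fg|:\|f\|_X\le1\}$, and $X^*$ is its Banach dual. The \emph{Fatou property} is equivalent to $X''\equiv X$. Here $=$ between spaces means equivalence of norms and $\equiv$ their equality. For a weight $w$ and $1\le p<\infty$ we put $\|f\|_{X(w)}=\|fw\|_X$ and $\|f\|_{X^{(p)}}=\||f|^p\|_X^{1/p}$. For symmetric spaces we refer to \cite{BS88}. Let
\[
Cf(x)=\frac1x\int_0^xf(t)\,dt,\quad C^*f(x)=\int_{I\cap[x,\infty)}\frac{f(t)}t\,dt,\quad \widetilde f(x)=\esssup_{t\in I,\,t\ge x}|f(t)| .
\]
The function $\widetilde f$ is nonincreasing and right-continuous. The spaces $CX$ and $\widetilde X$ are defined by $\|f\|_{CX}=\|C|f|\|_X$ and $\|f\|_{\widetilde X}=\|\widetilde f\|_X$. They inherit the Fatou property from $X$ \cite[Theorem 1]{LM15a}.

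Until the end of Section 3 we take $I=[0,\infty)$. The dilations $\sigma_\tau f(x)=f(x/\tau)$ commute with $C$ and with $f\mapsto\widetilde f$. If $\sigma_\tau$ is bounded on a Banach ideal space $Z$, then $\sigma_{1/\tau}$ is bounded on $Z'$. For $t>0$ put
\[
k_t(x)=\frac1x\chi_{[t,\infty)}(x),\qquad U(t)=\|\chi_{[0,t]}\|_{X'},\qquad V(t)=\|k_t\|_X .
\]
Since $C|f|\ge k_t\int_0^t|f|$, boundedness of $C$ on $X$ implies that $U$ and $V$ are finite and
\begin{equation}\label{UV}
U(t)V(t)\le\|C\|_{X\to X}\quad\text{for all }t>0 .
\end{equation}
The set $B_R=\{\phi\in X^*:\phi\ge0,\ \|\phi\|\le R\}$ is convex and weak$^*$ compact, and $\max_{\phi\in B_R}\phi(u)=R\|u\|_X$ for $0\le u\in X$.

Our first theorem is an application of the separation theorem. For order continuous $X$ it identifies $(CX)'$ with the ideal generated by $C^*(X')$, a kind of description familiar for optimal domains (cf. \cite[Section 5]{CR16}). Its last assertion also follows from \cite[Theorem 2.1]{Si03}.

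\begin{theorem}\label{iso}
Let $X$ be a Banach ideal space on $[0,\infty)$ such that $k_t\in X$ for all $t>0$. Then, with $\min\emptyset=\infty$,
\[
\|g\|_{(CX)'}=\min\{\|\phi\|:\ 0\le\phi\in X^*,\ \phi(k_t)\ge\widetilde g(t)\text{ for all }t>0\}.
\]
In particular, $\|g\|_{(CX)'}=\|\widetilde g\|_{(CX)'}$.
\end{theorem}

\begin{proof}
Let $0\le\phi\in X^*$ and let $f\ge0$ be integrable and vanish outside $[\alpha,\beta]\subset(0,\infty)$. For a partition $\alpha=s_0<\dots<s_n=\beta$ we have $\sum_j(\int_{s_{j-1}}^{s_j}f)k_{s_j}\le Cf$. Apply $\phi$ and let the mesh tend to zero. As $t\mapsto\phi(k_t)$ is monotone, we get
\begin{equation}\label{phi}
\int_0^\infty f(t)\phi(k_t)\,dt\le\|\phi\|\,\|f\|_{CX}.
\end{equation}
This extends to all $0\le f\in CX$ by monotone convergence, and gives one inequality.

Now let $R=\|g\|_{(CX)'}<\infty$, $t_1,\dots,t_n>0$ and $a_1,\dots,a_n\ge0$. If $f_j\ge0$ has integral one and vanishes on $[0,t_j)$, then $Cf_j\le k_{t_j}$. Testing $g$ on $\sum a_jf_j$ and taking the supremum over the $f_j$, we obtain
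\[
\sum_ja_j\widetilde g(t_j)\le R\Big\|\sum_ja_jk_{t_j}\Big\|_X=\max_{\phi\in B_R}\sum_ja_j\phi(k_{t_j}).
\]
The vectors in $\mathbb R^n$ dominated by $(\phi(k_{t_j}))_j$ for some $\phi\in B_R$ form a closed convex set. A functional separating a point from this set has nonnegative coefficients, so the set contains $(\widetilde g(t_j))_j$. By compactness, one $\phi\in B_R$ works for all $t>0$.
\end{proof}

The first part of the next statement is contained in \cite{LM15a}.

\begin{corollary}\label{first}
If $C$ is bounded on $X$, then $\|g\|_{\widetilde{X'}}\le\|C\|\,\|g\|_{(CX)'}$. Conversely, if $X$ has the Fatou property and $\|g\|_{\widetilde{X'}}\le B\|g\|_{(CX)'}$ for all $g$, then $C$ is bounded on $X$.
\end{corollary}

\begin{proof}
By Theorem \ref{iso}, $\|\widetilde g\|_{X'}\le\|C\|\,\|\widetilde g\|_{(CX)'}=\|C\|\,\|g\|_{(CX)'}$. For the converse let $0\le u\in X'$ be bounded, with compact support in $(0,\infty)$. The identity $\int|f|\,C^*u=\int u\,C|f|$ gives $\|C^*u\|_{(CX)'}\le\|u\|_{X'}$, whence $\|C^*u\|_{X'}\le B\|u\|_{X'}$. The same identity now gives $\|C|f|\|_{X''}\le B\|f\|_X$.
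\end{proof}

For $a>1$ let
\[
D_af(x)=\frac1x\int_{x/a}^xf(t)\,dt .
\]
We call $X$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\|D_a\|_{X\to X}\to0$ as $a\to1^+$, and
\item[(R2)] for each $t>0$ we have $\|\chi_J\|_X\|\chi_J\|_{X'}\to0$ as $\varepsilon\to0^+$, where $J=(t-\varepsilon,t+\varepsilon)$.
\end{itemize}
No uniformity in $t$ is required. Below, $M$ is the Hardy--Littlewood maximal operator.

\begin{proposition}\label{reg}
The following spaces are regular:
\begin{itemize}
\item[(a)] $E(w)$, where $E$ is symmetric with the Fatou property, $0<w<\infty$ and
\begin{equation}\label{weight}
w(\lambda x)\le c\,w(x)\quad\text{for }x>0,\ 1\le\lambda\le2
\end{equation}
(for example, $x^{-N}w(x)$ is nonincreasing for some $N$);
\item[(b)] every $X$ on which $M$ is bounded;
\item[(c)] $X^{(p)}$ for $1<p<\infty$, and $CX$, whenever $C$ is bounded on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
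(a) We have $D_af=\int_{1/a}^1\sigma_{1/\lambda}f\,d\lambda$, and $\|\sigma_\tau\|\le2c$ on $E(w)$ for $1\le\tau\le2$. Minkowski's inequality gives (R1). Since $w$ and $1/w$ are locally bounded on $(0,\infty)$ and $\|\chi_J\|_E\|\chi_J\|_{E'}=|J|$, (R2) holds too.

(b) Use $|D_af|\le(1-1/a)Mf$ and $\chi_J\int_J|f|\le|J|\,Mf$.

(c) Let $f\ge0$. H\"older's inequality gives $(D_af)^p\le(1-1/a)^{p-1}C(f^p)$ and $\|\chi_J\|_{(X^{(p)})'}\le|J|^{1/p'}\|\chi_J\|_{X'}^{1/p}$. As $U$ and $V$ are finite, $X^{(p)}$ is regular. Fubini's theorem gives $CD_af\le\ln a\cdot Cf$. Also $\|\chi_J\|_{CX}\le|J|\,V(\inf J)$ and $\|\chi_J\|_{(CX)'}\le1/V(\sup J)$. Hence $CX$ is regular.
\end{proof}

\section{Duality on $[0,\infty)$}

\begin{theorem}\label{main}
Let $X$ be a Banach ideal space on $[0,\infty)$ on which $C$ is bounded. Consider the conditions:
\begin{itemize}
\item[(i)] $\sigma_\tau$ is bounded on $CX$ for some $0<\tau<1$;
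\item[(ii)] $\sigma_a$ is bounded on $\widetilde{X'}$ for some $a>1$;
\item[(iii)] $(CX)'=\widetilde{X'}$.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $X$ is regular, then {\rm(iii)}$\Rightarrow${\rm(ii)}. If $X$ has the Fatou property, then {\rm(ii)}$\Rightarrow${\rm(i)}.
\end{theorem}

In (i) and (ii) ``some'' may be replaced by ``all''. Indeed, $\sigma_\lambda C|f|\le\lambda\tau^{-n}\sigma_\tau^nC|f|$ for $\lambda\ge\tau^n$, and $\sigma_b\widetilde g\le\sigma_a^n\widetilde g$ for $b\le a^n$. Thus Theorem \ref{main} and Corollary \ref{first} give \eqref{iff}. A dilation bounded on $X$ is bounded on $CX$, so \cite[Theorem 3]{LM15a} is included.

The idea behind (iii)$\Rightarrow$(ii) is as follows. By (iii), a nonincreasing $g\in X'$ has a majorant $\theta(t)=\phi(k_t)$. By (R1), the drop of $\theta$ over short intervals has small norm, so we can afford to demand that the majorant also dominate this drop. A majorant which dominates its own drop cannot fall quickly below $g$, and so it dominates a dilate of $g$.

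The demand is circular, which is why a fixed point is needed. Fixed point theorems were used to construct majorants in lattices, for other problems, by Rutsky (see \cite{Ru14}). We use Kakutani's theorem \cite{Ka41}: if $\Gamma$ maps a nonempty compact convex set $\mathcal K\subset\mathbb R^n$ to nonempty convex subsets of $\mathcal K$ and has closed graph, then $\theta\in\Gamma(\theta)$ for some $\theta$.

\begin{lemma}\label{fix}
Let $\mathcal K$ be a nonempty compact convex set of vectors $\theta=(\theta_j)$ indexed by a finite interval of integers. Let $\mathcal T$ be a finite set of triples $(i,j,\gamma)$, where $i<j$ are indices and $\gamma\ge0$. Suppose that for each $\theta\in\mathcal K$ there is $\theta'\in\mathcal K$ such that, for all $(i,j,\gamma)\in\mathcal T$,
\begin{equation}\label{demand}
\theta'_i\ge\gamma\quad\text{and}\quad\theta'_l\ge\min\{\gamma,\,2(\theta_{l-1}-\theta_j)\}\quad\text{for }i<l\le j .
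\end{equation}
Then there is $\theta\in\mathcal K$ with $\theta_j\ge\gamma/2$ for all $(i,j,\gamma)\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $\Gamma(\theta)$ be the set of $\theta'\in\mathcal K$ satisfying all the inequalities \eqref{demand}. Kakutani's theorem gives $\theta\in\Gamma(\theta)$. Suppose that $\theta_j<\gamma/2$ for some triple. If $i<l\le j$ and $\theta_{l-1}\ge\gamma$, then $2(\theta_{l-1}-\theta_j)>\gamma$, so $\theta_l\ge\gamma$. Starting from $\theta_i\ge\gamma$ we arrive at $\theta_j\ge\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $C$ be bounded on $X$, let {\rm(R2)} hold, and suppose that $\|g\|_{(CX)'}\le K\|g\|_{\widetilde{X'}}$ for all $g$. If $b>1$ and $\|D_{b^2}\|_{X\to X}\le1/(8K)$, then
\[
\|\sigma_bg\|_{(CX)'}\le4K\|g\|_{\widetilde{X'}}\quad\text{for all }g\in\widetilde{X'} .
\]
\end{lemma}

\begin{proof}
We may assume that $g=\widetilde g$ and $\|g\|_{X'}=1$. Fix $0<\alpha<\beta<\infty$. By \eqref{phi} and monotone convergence, it suffices to find $\phi\in B_{2K}$ such that
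\begin{equation}\label{goal}
g(x/b)\le2\phi(k_x)\quad\text{for }\alpha\le x\le\beta .
\end{equation}
For an integer $m\ge4$ put $q=b^{1/(m-2)}$, $t_j=q^j$ and $I_j=[t_j,t_{j+1})$, $j\in\mathbb Z$. Note that $q^m\le b^2$. Define the finite sets
\[
\Lambda=\{i:I_{i+m-1}\cap[\alpha,\beta]\ne\emptyset\},\qquad\Lambda'=\{r:i<r\le i+m\text{ for some }i\in\Lambda\}.
\]
For $r\in\Lambda'$ the interval $J_r=[t_{r-1},t_{r+1})$ lies in $[\alpha',\beta']=[\alpha/b^2,b\beta]$, which does not depend on $m$. Given $\phi\in B_{2K}$, we write $\theta_j=\phi(k_{t_j})$. This sequence is nonincreasing. Put
\[
P=\sum_{r\in\Lambda'}(\theta_{r-1}-\theta_{r+1})\chi_{I_r},\qquad Q=\sum_{r\in\Lambda'}(\theta_{r+1}-\theta_{r+m})\chi_{I_r}.
\]

We first estimate $P$. By (R2) and the compactness of $[\alpha',\beta']$,
\[
\omega_m:=\max_{r\in\Lambda'}\|\chi_{J_r}\|_X\|\chi_{J_r}\|_{X'}\to0\quad\text{as }m\to\infty .
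\]
The numbers $p_r=\theta_{r-1}-\theta_{r+1}=\phi(\chi_{J_r}/x)$ satisfy $\sum_{r\in\Lambda'}p_r\le4KV(\alpha')$ and $p_r\|\chi_{I_r}\|_{X'}\le2K\omega_m/\alpha'$. For $\varepsilon>0$, at most $4KV(\alpha')/\varepsilon$ of them exceed $\varepsilon$. Therefore
\[
\|P\|_{X'}\le\varepsilon U(\beta')+\frac{8K^2V(\alpha')}{\varepsilon\alpha'}\,\omega_m .
\]
Choosing $\varepsilon$ small and then $m$ large, we get $\|P\|_{X'}\le1/4$ for all $\phi\in B_{2K}$. We fix this $m$.

Next, if $t_{r+1}\le x<t_{r+m}$, then $I_r\subset[x/b^2,x]$. Hence, for $0\le h\in X$,
\[
\int_0^\infty hQ=\phi\Big(\sum_{r\in\Lambda'}\Big(\int_{I_r}h\Big)(k_{t_{r+1}}-k_{t_{r+m}})\Big)\le\phi(D_{b^2}h)\le\frac14\|h\|_X ,
\]
that is, $\|Q\|_{X'}\le1/4$.

We now apply Lemma \ref{fix} to the triples $(i,i+m,\gamma_i)$, where $i\in\Lambda$ and $\gamma_i=g(t_{i+1})$. The set $\mathcal K$ consists of the vectors $(\phi(k_{t_j}))_{\min\Lambda\le j\le m+\max\Lambda}$ with $\phi\in B_{2K}$. To check the hypothesis, take $\phi\in B_{2K}$ and let $G$ be the maximum of the functions
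\[
\gamma_i\chi_{[0,t_{i+1})}\quad\text{and}\quad\min\{\gamma_i,2(\theta_{l-1}-\theta_{i+m})\}\chi_{[0,t_{l+1})},\qquad i\in\Lambda,\ i<l\le i+m .
\]
For $x<t_{i+1}$ both functions are at most $\gamma_i\le g(x)$. If $t_{i+1}\le x<t_{l+1}$, then $x\in I_r$ with $i<r\le l$. Thus $r\in\Lambda'$ and
\[
\theta_{l-1}-\theta_{i+m}\le\theta_{r-1}-\theta_{r+m}=P(x)+Q(x).
\]
Consequently $G\le g+2(P+Q)$ and $\|G\|_{X'}\le2$. Since $G=\widetilde G$, our assumption gives $\|G\|_{(CX)'}\le2K$. By Theorem \ref{iso} there is $\phi'\in B_{2K}$ with $\phi'(k_{t_j})\ge G(t_j)$ for all $j$, and this implies \eqref{demand}.

Lemma \ref{fix} yields $\phi\in B_{2K}$ with $\phi(k_{t_{i+m}})\ge\gamma_i/2$ for all $i\in\Lambda$. Each $x\in[\alpha,\beta]$ lies in $I_{i+m-1}$ for some $i\in\Lambda$. Then $x/b\ge t_{i+1}$, and so
\[
g(x/b)\le\gamma_i\le2\phi(k_{t_{i+m}})\le2\phi(k_x).
\]
This is \eqref{goal}.
\end{proof}

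\begin{proof}[Proof of Theorem \ref{main}]
For $a>1$ we have $C^*(\sigma_a\widetilde g)(t)\ge\int_t^{at}\widetilde g(x/a)\frac{dx}x\ge\widetilde g(t)\ln a$. Integrating against $|f|$ gives
\begin{equation}\label{shift}
\|g\|_{(CX)'}\le\frac1{\ln a}\|\sigma_ag\|_{\widetilde{X'}},
\end{equation}
which is a dual form of \cite[Lemma 6]{LM15a}. Together with Corollary \ref{first} this proves (ii)$\Rightarrow$(iii).

Assume (i) and put $a=1/\tau$. Then $\sigma_a$ is bounded on $(CX)'$, with norm $N$, say. By Corollary \ref{first} and \eqref{shift},
\[
\|\sigma_ag\|_{\widetilde{X'}}\le\|C\|\,N^2\|\sigma_{1/a}g\|_{(CX)'}\le\frac{\|C\|\,N^2}{\ln a}\|g\|_{\widetilde{X'}},
\]
so (ii) holds.

If $X$ is regular and (iii) holds, then (R1) provides $b>1$ as in Lemma \ref{key}. That lemma and Corollary \ref{first} show that $\sigma_b$ is bounded on $\widetilde{X'}$.

Finally, (ii) implies (iii), and hence that $\sigma_a$ is bounded on $(CX)'$. Then $\sigma_{1/a}$ is bounded on $(CX)''$, which is $CX$ if $X$ has the Fatou property.
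\end{proof}

\begin{corollary}\label{max}
If $M$ is bounded on a Banach ideal space $X$ on $[0,\infty)$, then $(CX)'=\widetilde{X'}$.
\end{corollary}

\begin{proof}
For $f\ge0$ we have $Cf\le Mf$ and, as in \cite{LM15b},
\[
MCf(x)\ge\frac1{3x}\int_{2x}^{4x}Cf\ge\frac13Cf(2x).
\]
Thus $C$ is bounded on $X$ and (i) holds.
\end{proof}

This covers $L^p(w)$ for all Muckenhoupt weights $w^p\in A_p$, and all variable exponent spaces on which $M$ is bounded. Already for $w(x)=|x-1|^\beta$, $0<\beta<1/p'$, no dilation $\sigma_\tau$ with $\tau\ne1$ is bounded on $L^p(w)$. In the other direction we get a converse of \cite[Corollary 9]{LM15a}.

\begin{corollary}
Let $E$ be a symmetric space with the Fatou property and let $0<w<\infty$ satisfy \eqref{weight}. Then \eqref{dual} holds for $X=E(w)$ if and only if $C$ is bounded on $X$ and $\sup_{t>0}w(t)/w(2t)<\infty$.
\end{corollary}

\begin{proof}
If the supremum is finite, then $\sigma_{1/2}$ is bounded on $X$. Conversely, \eqref{dual} implies that $C$ is bounded and, by (ii), that $U(4t)\le NU(t/2)$ with $N$ independent of $t$. From \eqref{UV} and \eqref{weight} we get
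\[
N\|C\|\ge U(4t)V(t/2)\ge\frac{\|\chi_{[0,t/2]}\|_{E'}}{c\,w(2t)}\cdot\frac{w(t)\|\chi_{[0,t/2]}\|_E}{c\,t}=\frac{w(t)}{2c^2w(2t)} .\qedhere
\]
\end{proof}

The next theorem assumes no regularity. The idempotency in (b) was discovered for $ces_p$ by Bennett \cite{Be96}, see also \cite{CR13}, and (a)$\Rightarrow$(b) follows the argument of \cite[Remark 7]{LM15a}.

\begin{theorem}\label{equiv}
For a Banach ideal space $X$ on $[0,\infty)$ with the Fatou property the following are equivalent:
\begin{itemize}
\item[(a)] $C$ is bounded on $X$ and $\sigma_{1/2}$ is bounded on $CX$;
\item[(b)] $C$ is bounded on $X$ and $CCX=CX$;
\item[(c)] formula \eqref{dual} holds for $X^{(p)}$ for all $1\le p<\infty$;
\item[(d)] formula \eqref{dual} holds for $X$ and for $X^{(p)}$ with some $1<p<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Throughout, $f\ge0$.

(a)$\Rightarrow$(b). Boundedness of $C$ gives $CX\hookrightarrow CCX$. Conversely, we have $Cf(x)\le\frac2{\ln2}CCf(2x)$, so $\|f\|_{CX}\le\frac2{\ln2}\|\sigma_{1/2}\|_{CX\to CX}\|f\|_{CCX}$.

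(b)$\Rightarrow$(a). The space $Z=CX$ is regular, has the Fatou property, and $C$ is bounded on it. By (b) and Theorem \ref{iso}, $(CZ)'=Z'=\widetilde{Z'}$. Theorem \ref{main} shows that $\sigma_{1/2}$ is bounded on $CZ=Z$.

(a)$\Rightarrow$(c). Since $(Cf)^p\le C(f^p)$, the operator $C$ is bounded on $X^{(p)}$. Put $u=(Cf)^p$. Then $u(s)\ge2^{-p}u(y)$ for $y\le s\le2y$, so $u(y)\le2^{p+1}Cu(2y)$. Hence
\[
\|\sigma_{1/2}u\|_X\le2^{p+1}\|\sigma_{1/4}u\|_{CX}\le2^{p+1}\|\sigma_{1/2}\|_{CX\to CX}^2\|C\|\,\|u\|_X .
\]
This says that $\sigma_{1/2}$ is bounded on $C(X^{(p)})$, and Theorem \ref{main} applies.

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(a). By Corollary \ref{first}, $C$ is bounded on $X$. So $X^{(p)}$ is regular, and $\sigma_{1/2}$ is bounded on $C(X^{(p)})$ by Theorem \ref{main}. For $f\in CX$ the function $(x^{p-1}\int_0^xf)^{1/p}$ is nondecreasing and locally absolutely continuous. It therefore equals $\int_0^xh$ for some $h\ge0$, and then $(Ch)^p=Cf$. Thus $\|f\|_{CX}=\|h\|^p_{C(X^{(p)})}$ and $\|\sigma_{1/2}f\|_{CX}=\|\sigma_{1/2}h\|^p_{C(X^{(p)})}$, which gives (a).
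\end{proof}

\section{Duality on $[0,1]$}

Let $v(x)=1-x$. On $[0,1]$ the formula found in \cite{AM09} and \cite{LM15a} is
\begin{equation}\label{dual01}
(CX)'=\widetilde{X'(1/v)} .
\end{equation}
We show that it is \eqref{dual} written in another variable. Put
\[
\varphi(x)=\frac x{1-x},\qquad\psi_a(x)=\frac{ax}{1-x+ax}\quad(a>0),
\]
so that $\varphi\circ\psi_a=a\varphi$. The maps $\psi_a$ already occur in the proof of \cite[Theorem 5]{LM15a}. For a Banach ideal space $X$ on $[0,1]$ define $\widehat X$ on $[0,\infty)$ by $\|u\|_{\widehat X}=\|(u\circ\varphi)/v\|_X$.

\begin{theorem}\label{unit}
Let $X$ be a Banach ideal space on $[0,1]$ such that $C:X(v)\to X$ is bounded. If $g\mapsto g\circ\psi_{1/2}$ is bounded on $\widetilde{X'(1/v)}$, then \eqref{dual01} holds. The converse is true if $\widehat X$ is regular. For spaces with the Fatou property, the boundedness of $C:X(v)\to X$ is itself necessary for \eqref{dual01}.
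\end{theorem}

\begin{proof}
To a function $u$ on $[0,\infty)$ assign $f=(u\circ\varphi)\varphi'=(u\circ\varphi)/v^2$. Then $C|f|=((C|u|)\circ\varphi)/v$, and hence
\[
\|f\|_{X(v)}=\|u\|_{\widehat X},\qquad\|f\|_{CX}=\|u\|_{C\widehat X},\qquad\int_0^1|f\cdot(h\circ\varphi)|=\int_0^\infty|uh| .
\]
So $C:X(v)\to X$ is bounded exactly when $C$ is bounded on $\widehat X$. The map $h\mapsto h\circ\varphi$ is an isometry of $(C\widehat X)'$ onto $(CX)'$ and of $(\widehat X)'$ onto $X(v)'\equiv X'(1/v)$. It preserves nonincreasing majorants and turns $\sigma_2$ into composition with $\psi_{1/2}$. It remains to apply Theorem \ref{main} and Corollary \ref{first} to $\widehat X$.
\end{proof}

The following removes the Fatou property from \cite[Corollary 13]{LM15a} and adds the converse.

\begin{corollary}
Let $X$ be a symmetric space on $[0,1]$. If $C$ and $C^*$ are bounded on $X$, then \eqref{dual01} holds. If $X$ has the Fatou property, the converse is true as well.
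\end{corollary}

\begin{proof}
If $C$ and $C^*$ are bounded on $X$, then $C:X(v)\to X$ is bounded by \cite[Lemma 10]{LM15a}. Since $\psi_2'\ge1/2$, we have $(h\circ\psi_2)^*(t)\le h^*(t/2)$, so composition with $\psi_2$ is bounded on $X$. As $v\circ\psi_2\le v$, it follows that $\sigma_{1/2}$ is bounded on $\widehat X$. Thus \eqref{dual} holds for $\widehat X$, which is \eqref{dual01}.

Conversely, \eqref{dual01} gives the boundedness of $C:X(v)\to X$, and hence of $C$ on $X$. For $h\ge0$ put $f(x)=h(1-x)/(1-x)$. Then $\|f\|_{X(v)}=\|h\|_X$ and $Cf(x)\ge\int_0^xf=C^*h(1-x)$, so $C^*$ is bounded too.
\end{proof}

\section{Duality in the sequence case}

Here $X$ is a Banach ideal space on $\mathbb N$, and
\[
(Cx)_n=\frac1n\sum_{r\le n}x_r,\qquad\widetilde x_n=\sup_{r\ge n}|x_r|,\qquad(\sigma_2x)_n=x_{\lceil n/2\rceil}.
\]
With $k_n=Ce_n$, Theorem \ref{iso} and Corollary \ref{first} remain true with the same proofs. For $b>1$ and $N\in\mathbb N$ put
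\[
(D_{b,N}x)_n=\frac1n\sum_{n/b<r\le n+1}x_r\quad\text{for }n\ge N,\qquad(D_{b,N}x)_n=0\quad\text{for }n<N .
\]
We call $X$ \emph{regular} if $\inf_{b,N}\|D_{b,N}\|_{X\to X}=0$. By Schur's test, $l^p(w)$ is regular if $w_m\le c\,w_n$ for $n-1\le m\le2n$. The next theorem contains \cite[Theorem 6]{LM15a}, where $\sigma_3$ is assumed to be bounded on $X'$.

\begin{theorem}
Let $C$ be bounded on a Banach ideal sequence space $X$. If $\sigma_2$ is bounded on $\widetilde{X'}$, then $(CX)'=\widetilde{X'}$. The converse is true if $X$ is regular.
\end{theorem}

\begin{proof}
Since $\sum_{i=n}^{2n}\widetilde g_{\lceil i/2\rceil}/i\ge\widetilde g_n\ln2$, inequality \eqref{shift} holds with $a=2$. This gives the first statement.

Conversely, let $\|\cdot\|_{(CX)'}\le K\|\cdot\|_{\widetilde{X'}}$ and choose $b,N$ with $\|D_{b,N}\|\le1/(4K)$. Let $g=\widetilde g$ and $\|g\|_{X'}=1$. For $\phi\in B_{2K}$ put $\theta_n=\phi(k_n)$. Let $h_r=\theta_{r-1}-\theta_{\lceil br\rceil}$ for $r>N$ and $h_r=0$ otherwise. For finitely supported $x\ge0$ we have $\sum_rx_rh_r\le\phi(D_{b,N}x)$, so $\|h\|_{X'}\le1/2$.

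Fix $L\ge N$ and consider the triples $(i,\lceil bi\rceil,g_i)$, $N\le i\le L$. Let $G$ be the maximum of the sequences
\[
g_i\chi_{[1,i]}\quad\text{and}\quad\min\{g_i,2(\theta_{l-1}-\theta_{\lceil bi\rceil})\}\chi_{[1,l]},\qquad N\le i\le L,\ i<l\le\lceil bi\rceil .
\]
Their $r$-th terms are at most $g_r$ if $r\le i$, and at most $2h_r$ if $r>i$. So $\|G\|_{X'}\le2$ and $\|G\|_{(CX)'}\le2K$. As in Lemma \ref{key}, Theorem \ref{iso} and Lemma \ref{fix} give $\phi\in B_{2K}$ with $g_i\le2\phi(k_{\lceil bi\rceil})$ for $N\le i\le L$. Hence $g_{\lceil n/b\rceil}\le2\phi(k_n)$ whenever $N\le\lceil n/b\rceil\le L$.

Put $Tg=(g_{\lceil n/b\rceil})_n$. Letting $L\to\infty$, we see that the part of $Tg$ with $n\ge bN$ has norm at most $4K$ in $(CX)'$. The finitely many other terms are at most $g_1\le1/\|e_1\|_{X'}$. Thus $T$ is bounded on $\widetilde{X'}$. Choose $s$ with $b^s\ge4$. The $n$-th term of $T^sg$ is $g_\nu$ with $\nu\le n/4+b/(b-1)$. So $(\sigma_2g)_n\le(T^sg)_n$ for $n\ge4b/(b-1)$, and $\sigma_2$ is bounded on $\widetilde{X'}$.
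\end{proof}

\section{Sharpness and applications}

We return to $[0,\infty)$. Different spaces $X$ can generate the same Ces\`aro space, and we first describe the effect of this on \eqref{dual}.

\begin{theorem}\label{optimal}
Let $X$ have the Fatou property and let $C$ be bounded on $X$. There are Banach ideal spaces $X_0$ and $X_1$ with the Fatou property, on which $C$ is bounded, such that $CX_0=CX_1=CX$, the space $X_0$ is regular, and \eqref{dual} holds for $X_1$.

Consequently, $\sigma_{1/2}$ is bounded on $CX$ if and only if \eqref{dual} holds for every Banach ideal space $Y$ on which $C$ is bounded and for which $CY=CX$.
\end{theorem}

\begin{proof}
Put
\[
Sf(x)=\frac1x\esssup_{0<s\le x}s|f(s)|,\qquad\|f\|_{X_0}=\|Sf\|_X .
\]
This is an ideal norm with the Fatou property, and $|f|\le Sf$ a.e. Since $SC|f|=C|f|$, the space $X_0$ contains a strictly positive function, $C$ is bounded on it, and $CX_0\equiv CX$. From $|D_af|\le\ln a\cdot Sf$ and $SSf\le Sf$ we get (R1). For $J\subset[\alpha,\beta]\subset(0,\infty)$ we have $\|\chi_J\|_{X_0}\le\beta V(\alpha)$ and $\|\chi_J\|_{X_0'}\le|J|/(\alpha V(\beta))$, which gives (R2).

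Now split $[0,\infty)$ into measurable sets $A$ and $B$, each of which meets every interval in positive measure, and put
\[
\|f\|_{X_1}=\|f\chi_A\|_{CX}+\|f\chi_B\|_{X_0}.
\]
This is again an ideal norm with the Fatou property, and $X_0\subset X_1$. By the continuity of $\int_0^x|f|$ we have $S(\chi_BC|f|)=C|f|$. Therefore
\[
\|f\|_{CX}\le\|f\|_{CX_1}\le(1+\|C\|)\|f\|_{CX}.
\]
Also $\|f\|_{CX}\le\max\{1,\|C\|\}\|f\|_{X_1}$, so $C$ is bounded on $X_1$. Let $g=\widetilde g\in X_1'$. Then $\widetilde{g\chi_A}=g$, and the norms of $X_1$ and $CX$ agree on functions supported in $A$. By Theorem \ref{iso},
\[
\|g\|_{(CX)'}=\|g\chi_A\|_{(CX)'}\le\|g\|_{X_1'} .
\]
With Corollary \ref{first} this proves \eqref{dual} for $X_1$. For the last assertion apply Theorem \ref{main} to $Y$ in one direction and to $X_0$ in the other.
\end{proof}

For irregular spaces in general we have only the implicit criterion given by Theorem \ref{iso}: if $C$ is bounded, then \eqref{dual} holds exactly when each $g\in\widetilde{X'}$ satisfies $\widetilde g(t)\le\phi(k_t)$, $t>0$, for some $0\le\phi\in X^*$. For $L^p(w)$ there is an explicit one. Its qualitative part is close to the results of \cite{KK12} and \cite{BMM18}, and we claim no priority for it. The short proof below also gives the exact constant, which for $w=1$ is Bennett's $(p-1)^{1/p}$.

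\begin{theorem}\label{Lp}
Let $1<p<\infty$ and $X=L^p(w)$, so that
\[
U(t)=\Big(\int_0^tw^{-p'}\Big)^{1/p'},\qquad V(t)=\Big(\int_t^\infty\frac{w(x)^p}{x^p}\,dx\Big)^{1/p}.
\]
Then \eqref{dual} holds if and only if $\sup UV<\infty$ and $\kappa:=\inf UV>0$. In this case the inclusion $\widetilde{X'}\hookrightarrow(CX)'$ has norm $1/\kappa$.
\end{theorem}

\begin{proof}
By \cite{Mu72}, $C$ is bounded on $X$ if and only if $\sup UV<\infty$. In view of Corollary \ref{first} we may assume this. If the inclusion has norm $K$, then testing on $g=\chi_{[0,t]}$ and $f=\varepsilon^{-1}\chi_{[t-\varepsilon,t]}$ gives $1\le KU(t)V(t-\varepsilon)$. Hence $K\kappa\ge1$.

Conversely, let $\kappa>0$, $f\ge0$, $g=\widetilde g$, $\|f\|_{CX}=1$ and $\|g\|_{X'}=\kappa$. Put $F(x)=\int_0^xf$ and
\[
y(\lambda)=\|\chi_{\{F>\lambda\}}/x\|_X,\qquad z(\mu)=\kappa^{-1}\|\chi_{\{g>\mu\}}\|_{X'} .
\]
Then $\int_0^\infty\lambda^{p-1}y(\lambda)^p\,d\lambda=1/p$ and $\int_0^\infty\mu^{p'-1}z(\mu)^{p'}\,d\mu=1/p'$. The integral $\int fg$ is the area of the set of pairs $\lambda,\mu>0$ with $\lambda<\int_{\{g>\mu\}}f$. For such a pair there is $t$ with $F(t)>\lambda$ and $g(t)>\mu$, so $y(\lambda)z(\mu)\ge U(t)V(t)/\kappa\ge1$. It follows that $\mu\le\lambda^{p-1}y(\lambda)^p$ or $\lambda\le\mu^{p'-1}z(\mu)^{p'}$. Therefore $\int fg\le1/p+1/p'=1$.
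\end{proof}

\begin{example}[the dilation cannot be dropped]
For $X=L^2(e^{-x})$ we have $U(t)V(t)\approx1/(1+t)$. So $C$ is bounded on $X$, but \eqref{dual} fails. In particular, \eqref{dual} does not cover all weights of \cite{KK12}, a point left open in \cite[Section 3]{LM15a}.
\end{example}

\begin{example}[(R1) cannot be dropped]
Let $X=L^2(w)$, where $w=1$ on $[0,1)$ and, for $n\ge1$, $w=2^{-n}$ on $[n,n+\frac12)$ and $w=n2^{-n}$ on $[n+\frac12,n+1)$. Clearly (R2) holds. We have $U(t)\approx1/V(t)\approx\sqrt t$ for $t\le1$ and $U(t)\approx1/V(t)\approx2^t$ for $t\ge1$. So \eqref{dual} holds by Theorem \ref{Lp}. But $U(2t)/U(t)\to\infty$, so conditions (i) and (ii) of Theorem \ref{main} fail.
\end{example}

\begin{example}[(R2) cannot be dropped]
For $k\in\mathbb Z$ let $\Omega_k=[e^k,e^{k+1})$, and let $p_k=1,2,\infty$ according as $k\equiv0,1,2\pmod3$. Put $\varepsilon_k=2^{-n|n|}$, where $n=\lfloor k/3\rfloor$, and
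\[
N_k(f)=\|xf(x)\|_{L^{p_k}(\Omega_k,dx/x)},\qquad\|f\|_X=\sum_k\varepsilon_kN_k(f).
\]
We have $\int_{\Omega_k}|f|\le N_k(f)$, so $N_k(Cf)\le\sum_{i\le k}N_i(f)$ and $\|C\|\le6$. Young's convolution inequality in the variable $\ln x$ gives
\[
N_k(D_af)\le\sqrt{\ln a}\,\big(N_k(f)+N_{k-1}(f)\big)\quad\text{for }1<a\le e,
\]
so (R1) holds. If $g=\widetilde g$, then $g(e^{3n})\le\varepsilon_{3n}\|g\|_{X'}$. Hence, for $f\ge0$,
\[
\int fg\le\sum_ng(e^{3n})\int_0^{e^{3n+3}}f\le\|g\|_{X'}\sum_n\varepsilon_{3n+2}N_{3n+2}(Cf)\le\|g\|_{X'}\|f\|_{CX},
\]
and \eqref{dual} holds. However, $U(e^{3n+1})/U(e^{3n})\ge\varepsilon_{3n-1}/\varepsilon_{3n}\to\infty$ as $n\to\infty$, so (i) and (ii) fail.
\end{example}

\begin{example}[testing on intervals is not enough]
Let $m_k(f)$ be the essential supremum of $|f|$ on $\Delta_k=[2^k,2^{k+1})$, $k\in\mathbb Z$, and let
\[
\|f\|_X=\sup_{j\ge0}\sum_{n\ge1}m_{2^n-j}(f).
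\]
This norm has the Fatou property, $\sup_km_k(f)\le\|f\|_X\le\sum_km_k(f)$, and $\|\sigma_2\|\le1$. From $m_k(Cf)\le\sum_{i\ge0}2^{-i}m_{k-i}(f)$ we get $\|C\|\le2$. For $1<a\le2$ we have $m_k(D_af)\le(1-1/a)(m_k(f)+m_{k-1}(f))$. Also $\|\chi_J\|_{X'}\le|J|$, so $X$ is regular. Moreover, $V(t)\ge1/t$, and $U(t)\ge t/4$ because $\|\chi_{[t/2,t]}\|_X\le2$. Thus $1/4\le UV\le2$.

Now take $f=\sum_{l\ge1}\chi_{\Delta_{2^l+1}}$. A positive integer has at most one representation $2^n-2^l$, so $\|f\|_X\le1$ and $f\in CX$. But $m_{2^n}(C\sigma_{1/2}f)\ge1/2$ for all $n\ge1$, so $\sigma_{1/2}f\notin CX$. By Theorem \ref{main}, formula \eqref{dual} fails, although the condition of Theorem \ref{Lp} is satisfied.
\end{example}

\end{document}
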